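\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\mcg{{\rm Mod}}

\begin{document}

\title[Homomorphisms between mapping class groups]
{Homomorphisms between mapping class groups, modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Harvey and Korkmaz that a
homomorphism $\mcg_g\to\mcg_h$ with $g>h$ is trivial if $g\neq 2$ and
has image of order at most two if $g=2$. The reason is that every finite
non-cyclic quotient of $\mcg_g$ contains $(\Z/2)^g$, while $Sp(2h,\F_3)$
does not. The method applies to some other target groups as well.
\end{abstract}

\maketitle

\section{Introduction}

One aspect of the rigidity of mapping class groups is that homomorphisms
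between them cannot lower the genus. For closed orientable surfaces this
was proved by W.~Harvey and M.~Korkmaz \cite{hk}: if $g>h$, then a
homomorphism $\mcg_g\to\mcg_h$ is trivial, except that its image may have
order two when $g=2$. They use an element of order $4g+2$ and Johnson's
generators of the Torelli group to pass to $Sp(2g,\Z)$, and then apply
restrictions on finite group actions on surfaces in several cases.

Other routes are now available. The result is part of the much wider
classifications of Aramayona and Souto \cite{as} and of Castel \cite{c}.
Chen and Lanier \cite{cl} obtain it for $g\geq 3$, with a larger range of
$h$, from the Lanier--Margalit theorem on normal generators \cite{lm} and
results on the least genus in which certain finite groups act. For
$g\geq 3$ it can also be deduced from the triviality of linear
representations of dimension less than $2g$, due to Franks and Handel
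\cite{fh} and Korkmaz \cite{ko}, or from the determination of the smallest
quotient of $\mcg_g$ by Kielak and Pierro \cite{kp}, of which Kolay
\cite{kl} gave an elementary proof. Both of these theorems rest on
inductions on the genus.

In this paper we let the target group act on homology modulo $3$ and count
commuting involutions. The braid relation in each of the $g$ handles
forces every finite non-cyclic quotient of $\mcg_g$ to contain $(\Z/2)^g$,
and a symplectic space of dimension less than $2g$ over $\F_3$ has no room
for this group. The proof needs no induction, no bounds on finite group
actions on surfaces and no generators for the Torelli group. The same
count covers every genus $g\geq 2$.

The closest precedents are a lemma of Chen and Lanier, who use a subgroup
$(\Z/3)^g$ of $Sp(2g,\Z)$ with one factor for each handle, and a rank
argument of Kielak and Pierro, who use the images of $g$ disjoint twists
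in a finite group. Studying a quotient through its conjugation action on
elements which must remain distinct is an idea familiar from
\cite{km,cklp,kl}. The final step, killing a periodic element by means of
a torsion-free kernel, follows Korkmaz's treatment of ${\rm Aut}\,F_n$ in
\cite{ko}. What we add is Lemma~\ref{rank} and its use modulo $3$. That
lemma requires no knowledge of the order of the image of a twist, and no
prior factorisation through $Sp(2g,\Z)$.

\section{Basic results on mapping class groups}

Let $S$ be a closed connected oriented surface of genus $g$, and let
$\mcg_g$ be its group of isotopy classes of orientation preserving
diffeomorphisms. We write $t_a$ for the right Dehn twist along an
unoriented simple closed curve $a$, so that $ft_af^{-1}=t_{f(a)}$.

Call two simple closed curves {\em dual} if they meet transversely in
exactly one point. By the classification of surfaces, $\mcg_g$ acts
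transitively on isotopy classes of ordered dual pairs. Twists along
disjoint curves commute, and twists along dual curves satisfy the braid
relation
$$t_at_bt_a=t_bt_at_b.$$

In genus $h\geq 1$, the action on first homology with coefficients in the
field $\F_3$ preserves the intersection form, and so defines a
homomorphism
$$\eta:\mcg_h\to Sp(2h,\F_3).$$

We shall use four textbook facts: Lickorish's generators, the chain
relation, the abelianisation found by Mumford and Powell, and Serre's
lemma. Proofs are in \cite{fm}: see \S4.4 for (a) and (b), \S5.1 for (c),
and \S6.4 for (d).

\begin{theorem}\label{basic}
Let $g\geq 2$ and $h\geq 1$.
\begin{itemize}
\item[(a)] The group $\mcg_g$ is generated by the twists along a finite
family of non-separating curves whose union is connected and any two of
which are disjoint or dual.
\item[(b)] Let $c_1,\ldots,c_{2g}$ be the standard chain on $S$, in which
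consecutive curves are dual and all other pairs are disjoint. Then
$\delta=t_{c_1}t_{c_2}\cdots t_{c_{2g}}$ satisfies $\delta^{4g+2}=1$.
\item[(c)] The abelianisation of $\mcg_g$ is $\Z/10$ if $g=2$ and is
trivial if $g\geq 3$.
\item[(d)] The kernel of $\eta:\mcg_h\to Sp(2h,\F_3)$ is torsion-free.
\end{itemize}
\end{theorem}

From (b) we need only that $\delta$ has finite order.

\section{Homomorphisms between mapping class groups}

We begin with a well-known criterion; compare \cite{mp,hk}.

\begin{lemma}\label{cyclic}
Let $g\geq 2$ and let $\psi$ be a homomorphism from $\mcg_g$ to any group.
If $\psi(t_a)=\psi(t_b)$ for one dual pair $(a,b)$, then the image of
$\psi$ is cyclic.
\end{lemma}

\begin{proof}
By conjugation, the equality holds for every dual pair. Hence all the
generators in Theorem~\ref{basic}(a) have the same image.
\end{proof}

The next two lemmas make the comparison between the genera.

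\begin{lemma}\label{rank}
Let $g\geq 2$. If a homomorphism $\rho$ from $\mcg_g$ to a finite group
$F$ has non-cyclic image, then $F$ contains a subgroup isomorphic to
$(\Z/2)^g$.
\end{lemma}

\begin{proof}
Choose mutually disjoint dual pairs $(a_1,b_1),\ldots,(a_g,b_g)$, one in
each handle of $S$, and put
$$x_i=\rho(t_{a_i}),\qquad y_i=\rho(t_{b_i}),\qquad
s_i=x_iy_ix_i=y_ix_iy_i.$$
By Lemma~\ref{cyclic}, $x_i\neq y_i$ for every $i$. Elements with
different indices commute, so $A=\langle s_1,\ldots,s_g\rangle$ is
abelian.

The two expressions for $s_i$ give $s_ix_i=y_is_i$ and $s_iy_i=x_is_i$.
Thus conjugation by $s_i$ interchanges $x_i$ and $y_i$, and fixes $x_j$
and $y_j$ for $j\neq i$. The action of $A$ on the $g$ two-element sets
$\{x_i,y_i\}$ therefore defines a surjection $A\to(\Z/2)^g$.

It follows that the cokernel of the squaring homomorphism $A\to A$ has
order at least $2^g$. Since $A$ is finite, the kernel of squaring has the
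same order as the cokernel, and this kernel is an elementary abelian
$2$-group.
\end{proof}

\begin{lemma}\label{symplectic}
If $Sp(2h,\F_3)$ contains a subgroup $E\cong(\Z/2)^g$, then $g\leq h$.
\end{lemma}

\begin{proof}
This is standard linear algebra. Split $\F_3^{2h}$ into the non-zero
simultaneous eigenspaces $V_1,\ldots,V_m$ of $E$. For $i\neq j$, some
element of $E$ acts with opposite signs on $V_i$ and $V_j$. As it
preserves the symplectic form, these two spaces are orthogonal. So the
form is non-degenerate on each $V_i$, which gives $\dim V_i\geq 2$ and
$m\leq h$. An element of $E$ is determined by its $m$ signs, and hence
$2^g\leq 2^m\leq 2^h$.
\end{proof}

The theorem of Harvey and Korkmaz now follows.

\begin{theorem}\label{main}
If $g>h$, then every homomorphism $\varphi:\mcg_g\to\mcg_h$ is trivial
when $g\neq 2$, and has image of order at most two when $g=2$.
\end{theorem}

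\begin{proof}
As $\mcg_0$ is trivial, we may suppose that $g>h\geq 1$. By
Lemmas~\ref{rank} and~\ref{symplectic}, the image of
$$\rho=\eta\varphi:\mcg_g\to Sp(2h,\F_3)$$
is cyclic. By Theorem~\ref{basic}(c), it is trivial if $g\geq 3$. If
$g=2$, its order divides both $10$ and $|Sp(2,\F_3)|=24$, so is at most
two. It remains to show that $\eta$ is injective on the image of
$\varphi$.

The element $\delta$ is a product of an even number of conjugate twists,
and the image of $\rho$ has order at most two, so $\rho(\delta)=1$. Thus
$\varphi(\delta)$ is an element of finite order in the kernel of $\eta$,
and $\varphi(\delta)=1$ by Theorem~\ref{basic}(d). Now
$$\delta\, t_{c_1}
=t_{c_1}t_{c_2}t_{c_1}\,t_{c_3}\cdots t_{c_{2g}}
=t_{c_2}t_{c_1}t_{c_2}\,t_{c_3}\cdots t_{c_{2g}}
=t_{c_2}\,\delta,$$
so $\varphi(t_{c_1})=\varphi(t_{c_2})$. The image of $\varphi$ is
therefore cyclic by Lemma~\ref{cyclic}, and finite by
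Theorem~\ref{basic}(c). Consequently it meets the torsion-free kernel of
$\eta$ trivially.
\end{proof}

\begin{remark}
In $\mcg_g$ itself, with $g\geq 2$, the element $t_{a_i}t_{b_i}t_{a_i}$
has infinite order: its fourth power is the twist along the boundary of
the handle. The involutions of Lemma~\ref{rank} are produced by the
finiteness of $F$. This is why we do not need to know which finite groups
act on either surface.
\end{remark}

\section{Homomorphisms to other groups}

The proof of Theorem~\ref{main} is complete, and in this section we record
what the method gives for other targets. The prime $3$ can be used in the
same way as the prime $2$.

\begin{theorem}\label{general}
Let $g\geq 3$, and let $H$ be a group which admits a homomorphism $\theta$
to a finite group $F$ with torsion-free kernel. If there is a non-trivial
homomorphism $\varphi:\mcg_g\to H$, then $F$ contains both $(\Z/2)^g$ and
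$(\Z/3)^g$.
\end{theorem}

\begin{proof}
Put $\rho=\theta\varphi$. If the image of $\rho$ were cyclic, it would be
trivial by Theorem~\ref{basic}(c). Then $\varphi(\delta)=1$, and as above
the image of $\varphi$ would be cyclic, hence trivial. So
Lemma~\ref{rank} applies, and $F$ contains $(\Z/2)^g$.

In the notation of that lemma, put $u_i=x_iy_i$. Then
$u_ix_iu_i^{-1}=y_i\neq x_i$, while $u_i^3=s_i^2$ commutes with $x_i$.
Hence the orbit of $x_i$ under conjugation by $\langle u_i\rangle$ has
exactly three elements, and each is fixed by $u_j$ for $j\neq i$. The
action on these $g$ orbits maps the finite abelian group
$\langle u_1,\ldots,u_g\rangle$ onto $(\Z/3)^g$. We conclude as before,
with cubing in place of squaring.
\end{proof}

For example, we recover the integral case of the theorem of Franks and
Handel \cite{fh} and Korkmaz \cite{ko} for closed surfaces.

\begin{corollary}
If $g\geq 3$ and $n<2g$, then every homomorphism $\mcg_g\to GL(n,\Z)$ is
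trivial.
\end{corollary}

\begin{proof}
By Minkowski's lemma, the kernel of $GL(n,\Z)\to GL(n,\Z/4)$ is
torsion-free. A non-trivial homomorphism would therefore yield a subgroup
$E\cong(\Z/3)^g$ of $GL(n,\Z/4)$. This subgroup embeds in $GL(n,\F_2)$,
because the kernel of reduction modulo $2$ is a $2$-group. Diagonalise $E$
over $\F_4$. As the action is faithful, $g$ independent characters
$\chi_1,\ldots,\chi_g$ occur. Their Galois conjugates
$\chi_1^2,\ldots,\chi_g^2$ occur too. These $2g$ characters are distinct,
so $n\geq 2g$.
\end{proof}

\section{Concluding remarks}

Parts (a), (b) and (c) of Theorem~\ref{basic} are also used in \cite{hk}.
Part (d) is a consequence of Nielsen realisation for cyclic groups, the
Lefschetz formula and Minkowski's lemma, and involves no comparison of
genera. Together with Lemmas~\ref{rank} and~\ref{symplectic}, it takes the
place of Kerckhoff's realisation theorem, the bounds of Hurwitz and Wiman,
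the further restrictions on orders of periodic maps, Johnson's theorem and
the simplicity of the alternating groups.

Lemma~\ref{rank} is sharp: $Sp(2g,\F_3)$ is a quotient of $\mcg_g$, and by
Lemma~\ref{symplectic} it does not contain $(\Z/2)^{g+1}$. Our count thus
stops exactly at $h=g$, and does not reach the targets of larger genus
treated in \cite{as,cl}.

\end{document}
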